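\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathcal C}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ext}{ext}
\newcommand{\dv}{\underline{\dim}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[$\tau$-regular modules and maximal rigid objects]{$\tau$-regular modules over endomorphism algebras of maximal rigid objects}
\author{Claude}
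\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the endomorphism algebra of a maximal rigid object in a Hom-finite
2-Calabi--Yau triangulated category. We prove that all direct powers of an
$A$-module are $\tau$-regular if and only if they are all $\tau^-$-regular. We
deduce that the $\tau$-regular and the $\tau^-$-regular modules coincide if $A$
is tame or has a maximal green sequence. For these algebras, which need not be
$E$-symmetric, this answers a question of Pfeifer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $E$-invariant $E(M)=\dim\Hom(M,\tau M)$ of a module is one of the main
tools in the representation-theoretic study of cluster algebras.
Derksen--Weyman--Zelevinsky~\cite{DWZ} showed that over a Jacobian algebra it
equals its dual $E^-(M)=\dim\Hom(\tau^-M,M)$. The modules for which $E(M)$,
respectively $E^-(M)$, attains its geometric lower bound are called
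$\tau$-regular, respectively $\tau^-$-regular. They are the modules behind the
generic bases of cluster algebras, see~\cite{Plamondon}.

Bobi\'nski--Schr\"oer~\cite{BS26} study the following conditions on a
finite-dimensional algebra, each of which implies the next:
\begin{itemize}
\item[(S1)] $E(M)=E^-(M)$ for all $M$, that is, the algebra is \emph{$E$-symmetric};
\item[(S2)] the $\tau$-regular and the $\tau^-$-regular modules coincide;
\item[(S3)] the generically $\tau$-regular and the generically $\tau^-$-regular
components of the module varieties coincide.
\end{itemize}
They prove that these conditions are equivalent for monomial algebras and for
algebras of finite global dimension, and that (S2) does not imply (S1). They
record as open a question of Pfeifer: does (S3) imply (S2)?
See~\cite[Section~1.4]{BS26}.

The question has content only for algebras which are not $E$-symmetric. A
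natural supply of candidates consists of the endomorphism algebras of maximal
rigid objects in 2-Calabi--Yau categories. These include the finite-dimensional
Jacobian algebras, and they are Gorenstein of dimension at most~1 by
Zhou--Zhu~\cite{ZZ}. When the object is not cluster-tilting, however, (S1) may
fail (Example~\ref{e:cA}). The reason is that an object finitely presented by a
maximal rigid object $T$ need not be finitely presented by $\Sigma T$, as can
be seen from Yang's description of these objects in cluster tubes~\cite{Yang}.

In Section~\ref{s:balanced} we study the modules which lift to objects finitely
presented by both $T$ and $\Sigma T$. We call them \emph{balanced}, and
characterize them by the vanishing of certain extension groups
(Proposition~\ref{p:criterion}). They satisfy $E=E^-$, and they include all
modules without self-extensions (Proposition~\ref{p:rigid-modules}). The
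Auslander--Reiten conjecture for these algebras is a by-product
(Corollary~\ref{c:AR}).

In Section~\ref{s:symmetry} we prove the main result, Theorem~\ref{t:main}. It
holds for an arbitrary maximal rigid object and says that all direct powers of a
module are $\tau$-regular if and only if they are all $\tau^-$-regular. Such a
module has projective dimension at most~1 over a factor algebra defined by a
Harder--Narasimhan filtration. We show, one step of the filtration at a time,
that this factor algebra is a balanced module.

In Section~\ref{s:additive} we deduce (S2), and hence (S3), when the algebra is
$E$-tame or has a maximal green sequence (Theorem~\ref{t:S2}). The first case
includes all tame and all $\tau$-tilting finite endomorphism algebras of maximal
rigid objects, and the second puts no restriction on the representation type.
So for these algebras Pfeifer's question has a positive answer, and its
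hypothesis is automatic. We do not settle the question for arbitrary
finite-dimensional algebras. Nor do we know whether (S2) holds for every maximal
rigid object: by Theorem~\ref{t:main}, it can fail only at a module which is
$\tau$-regular or $\tau^-$-regular while one of its direct powers is not.

Section~\ref{s:prelim} contains the background on $\tau$-regular modules and on
finitely presented objects.

The ground field $k$ is algebraically closed, of any characteristic, and
$D=\Hom_k(?,k)$. Modules are finite-dimensional right modules. We write $\hom$
and $\ext^j$ for the dimensions of $\Hom$ and $\Ext^j$.

\section{Preliminaries}\label{s:prelim}

\subsection{$\tau$-regular modules}
Let $A$ be a basic finite-dimensional algebra with primitive idempotents
$e_1,\dots,e_n$, simple modules $S_1,\dots,S_n$ and Nakayama functor $\nu$. For
a module $M$, let $c(M)$ be the local dimension of the module variety at $M$
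minus the dimension of the orbit of $M$. Then $M$ is \emph{$\tau$-regular} if
$c(M)=E(M)$, and \emph{$\tau^-$-regular} if $c(M)=E^-(M)$. The duality $D$
interchanges the two notions.

For projective modules $P_1$ and $P_0$, let $r(P_1,P_0)$ be the maximal rank of
a homomorphism $P_1\to P_0$.

\begin{theorem}[Bobi\'nski--Schr\"oer~{\cite[Theorem 1.1]{BS25}}]\label{t:rank}
A module with minimal projective presentation $f\colon P_1\to P_0$ is
$\tau$-regular if and only if $\rk f=r(P_1,P_0)$.
\end{theorem}

We call $M$ \emph{fully $\tau$-regular} if $M^m$ is $\tau$-regular for all
$m\geq1$, and define \emph{fully $\tau^-$-regular} modules in the same way.

Put
\[
\varphi(M,N)=\hom(M,N)-\ext^1(M,N),\qquad
\langle M,N\rangle=\varphi(M,N)-\varphi(N,M).
\]
A minimal projective presentation of $M$ gives an exact sequence
\[
0\to\End(M)\to\Hom(P_0,M)\to\Hom(P_1,M)\to D\Hom(M,\tau M)\to0 .
\]
Hence $E(M)=\hom(M,M)-\sum_i m_i\,\varphi(M,S_i)$, where $m_i=\dim Me_i$.
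Together with the dual formula, this gives
\begin{equation}\label{eq:E}
E^-(M)-E(M)=\sum_i m_i\,\langle M,S_i\rangle .
\end{equation}

\subsection{Objects finitely presented by a maximal rigid object}
From now on $\cc$ is a Hom-finite Krull--Schmidt triangulated category which is
2-Calabi--Yau, so that $\Hom(X,Y)\cong D\Hom(Y,\Sigma^2X)$ bifunctorially. An
object $X$ is \emph{rigid} if $\Hom(X,\Sigma X)=0$. We fix a basic \emph{maximal
rigid} object $T$. Thus $T$ is rigid, and $T\oplus X$ is rigid only if
$X\in\add T$. Put
\[
A=\End(T),\qquad F=\Hom(T,?)\colon\cc\to\md A,\qquad
T^\perp=\{Z\mid FZ=0\}.
\]
The functor $F$ identifies $\add T$ with the projective modules. On $\add T$ we
have $F\Sigma^2\cong\nu F$, so $F$ takes $\add\Sigma^2T$ onto the injective
modules.

The symbols $T',T'',T_j,T^j$ denote objects of $\add T$. We write $[Y]$ for the
ideal of morphisms factoring through $\add Y$. Let $\pr(T)$ be the subcategory
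of objects $X$ which occur in a triangle
\begin{equation}\label{eq:pres}
T_1\xrightarrow{\ f\ }T_0\longrightarrow X\xrightarrow{\ \partial\ }\Sigma T_1 .
\end{equation}
The next lemma is standard, see~\cite{KR}, \cite{IY}
and~\cite[Section~4]{Yang}.

\begin{lemma}\label{l:pr}
Every module is isomorphic to $FX$ for some $X\in\pr(T)$. For $X\in\pr(T)$ and
any object $Y$, the map $\Hom(X,Y)\to\Hom_A(FX,FY)$ is surjective with kernel
$[\Sigma T](X,Y)$.
\end{lemma}

\begin{proof}
Applying $F$ to~\eqref{eq:pres} gives a projective presentation of $FX$, and
every presentation arises in this way. A map $FX\to FY$ comes from a morphism
$T_0\to Y$ which vanishes on $T_1$ and thus extends to $X$. A morphism $X\to Y$
killed by $F$ vanishes on $T_0$, so it factors through $\partial$. Finally,
$F\Sigma T=0$.
\end{proof}

For any object $X$, complete a right $\add(\Sigma T)$-approximation to a triangle
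\begin{equation}\label{eq:approx}
Z\longrightarrow\Sigma T'\longrightarrow X\xrightarrow{\ u\ }\Sigma Z .
\end{equation}
If $Z\in\add\Sigma T$, then $X\in\pr(\Sigma T)$. Part~c) below refines the
argument used for rigid objects in~\cite{BIRS} and~\cite{ZZ}.

\begin{lemma}\label{l:approx}
\begin{itemize}
\item[a)] We have $Z\in T^\perp$.
\item[b)] If $w\colon\Sigma Z\to Y$ satisfies $wu\in[\Sigma^2T]$, then
$w\in[\Sigma^2T]$.
\item[c)] Suppose that every $\varepsilon\colon X\to\Sigma X$ with
$\Hom(\Sigma T,\varepsilon)=0$ lies in $[\Sigma^2T]$. Then $X\in\pr(\Sigma T)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Apply $\Hom(\Sigma T,?)$ to~\eqref{eq:approx}.

b) Write $wu=\beta\alpha$ with $\alpha\colon X\to\Sigma^2T''$. As $\alpha$
vanishes on $\Sigma T'$, we have $\alpha=\alpha'u$ for some $\alpha'$. Then
$(w-\beta\alpha')u=0$, so $w-\beta\alpha'$ factors through $\Sigma^2T'$.

c) Let $w\colon\Sigma Z\to\Sigma^2Z$. Since
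$\Hom(\Sigma Z,\Sigma^3T')\cong D\Hom(T',Z)=0$, we can write $w=(\Sigma u)w_1$
with $w_1\colon\Sigma Z\to\Sigma X$. By a), the morphism $\varepsilon=w_1u$
satisfies $\Hom(\Sigma T,\varepsilon)=0$. The hypothesis and b) give
$w_1\in[\Sigma^2T]$. As $\Hom(\Sigma^2T,\Sigma^2Z)=0$, it follows that $w=0$.
So $Z$ is rigid. By a) and the Calabi--Yau property, $Z\oplus\Sigma T$ is rigid
as well, and therefore $Z\in\add\Sigma T$.
\end{proof}

Applying c) to the maximal rigid object $\Sigma^{-1}T$, we recover the fact that
every rigid object lies in $\pr(T)$. In particular, Lemma~\ref{l:pr} applies to
$\Sigma^{-1}T$ and to $\Sigma^2T$. Consequently, for $X\in\pr(T)$ and any $Y$,
\begin{equation}\label{eq:lift}
\parbox{0.8\textwidth}{a map $FX\to FY$ which factors through an injective
module has the form $F\kappa$ with $\kappa\in[\Sigma^2T]$.}
\end{equation}

\begin{example}\label{e:cA}
Let $f_1,\dots,f_r\in\mathbb C[[x,y]]$ be irreducible and pairwise coprime. The
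stable category of maximal Cohen--Macaulay modules over
$\mathbb C[[u,v,x,y]]/(uv-f_1\cdots f_r)$ is 2-Calabi--Yau, and
$\bigoplus_{j<r}(u,f_1\cdots f_j)$ is a maximal rigid object,
see~\cite{BIKR,IW}. For $r=2$ its endomorphism algebra is
$\mathbb C[[x,y]]/(f_1,f_2)$. Taking $f_1=x^2+y^3$ and $f_2=y^2+x^3$, we obtain
$\mathbb C[x,y]/(x^2,y^2)$, which is not $E$-symmetric
by~\cite[Section~1.4]{BS26}.
\end{example}

\section{Balanced modules}\label{s:balanced}

\subsection{A homological criterion}
For $Z\in T^\perp$ put $N_Z=F\Sigma Z$. We denote by $\overline{\Hom}$ the
homomorphisms modulo those which factor through an injective module.

\begin{proposition}\label{p:criterion}
Let $X\in\pr(T)$, let $M=FX$ and let $j\geq1$. The following conditions are
equivalent:
\begin{itemize}
\item[i)] $X\in\pr(\Sigma T)$;
\item[ii)] $\overline{\Hom}_A(M,N_Z)=0$ for all $Z\in T^\perp$;
\item[iii)] $\Ext^j_A(M,N_Z)=0$ for all $Z\in T^\perp$.
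\end{itemize}
\end{proposition}

\begin{proof}
Assume i), and take a triangle $\Sigma T_1\to\Sigma T_0\to X\to\Sigma^2T_1$. A
map $M\to N_Z$ lifts to a morphism $X\to\Sigma Z$. This vanishes on
$\Sigma T_0$, so it factors through $\Sigma^2T_1$. Thus ii) holds.

Assume ii), and consider the triangle~\eqref{eq:approx}. By~\eqref{eq:lift} we
have $Fu=F\kappa$ with $\kappa\in[\Sigma^2T]$. Then $u-\kappa$ lies in
$[\Sigma T](X,\Sigma Z)$, which is zero. By Lemma~\ref{l:approx}~b), the
identity of $\Sigma Z$ lies in $[\Sigma^2T]$. So $Z\in\add\Sigma T$ and i) holds.

To compare ii) and iii), we use triangles
\[
Z\longrightarrow\Sigma T'\longrightarrow Z'\longrightarrow\Sigma Z
\qquad\text{with } Z,Z'\in T^\perp .
\]
Every object of $T^\perp$ occurs as $Z'$, by Lemma~\ref{l:approx}~a). Every
object of $T^\perp$ also occurs as $Z$. Indeed, if $Z\to\Sigma T'$ is a left
$\add(\Sigma T)$-approximation, then $\Hom(Z',\Sigma^2T)=0$, and this space is
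dual to $FZ'$.

Such a triangle gives an exact sequence
\[
0\longrightarrow N_Z\longrightarrow F\Sigma^2T'\longrightarrow N_{Z'}
\longrightarrow0 .
\]
Only the surjectivity needs an argument. By Lemma~\ref{l:pr}, a morphism
$\Sigma^{-1}T\to Z'$ factors through $\add\Sigma T$. It therefore lifts to
$\Sigma T'$, because $\Hom(\Sigma T,\Sigma Z)=0$.

Moreover, a map from an injective module to $N_{Z'}$ comes from a morphism
$\Sigma^2T''\to\Sigma Z'$, and this lifts to $\Sigma^2T'$ for the same reason.
Hence
\[
\overline{\Hom}_A(M,N_{Z'})\cong\Ext^1_A(M,N_Z),\qquad
\Ext^l_A(M,N_{Z'})\cong\Ext^{l+1}_A(M,N_Z)\quad(l\geq1).
\]
The equivalence of ii) and iii) follows.
\end{proof}

\begin{definition}
A module is \emph{balanced} if it satisfies the conditions of
Proposition~\ref{p:criterion}.
\end{definition}

By iii), this depends neither on $X$ nor on $j$. Projective modules are
balanced, and so are direct sums and direct summands of balanced modules.
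Taking $j=1$ and $j=2$, we see that the cokernel of an injective map between
balanced modules is balanced.

\subsection{Modules without self-extensions}

\begin{proposition}\label{p:rigid-modules}
If $\Ext^1_A(M,M)=0$, then $M$ is balanced.
\end{proposition}

\begin{proof}
Write $M=FX$ with $X$ as in~\eqref{eq:pres}. We check the hypothesis of
Lemma~\ref{l:approx}~c). Let $\varepsilon\colon X\to\Sigma X$ satisfy
$\Hom(\Sigma T,\varepsilon)=0$.

The module $F\Sigma X$ is the kernel of $F\Sigma^2f\cong\nu Ff$, so it is the
direct sum of $\tau M$ and an injective module. By the Auslander--Reiten
formula,
\[
\overline{\Hom}_A(M,F\Sigma X)\cong D\Ext^1_A(M,M)=0 .
\]
By~\eqref{eq:lift} there is $\kappa\in[\Sigma^2T]$ with $F\kappa=F\varepsilon$.
Put $\varepsilon'=\varepsilon-\kappa$. We show that $\varepsilon'=0$.

Since $F\varepsilon'=0$, we have $\varepsilon'=(\Sigma h)\partial$ for some
$h\colon T_1\to X$. Since $\Hom(\Sigma T,\Sigma^2T)=0$, we still have
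$\Hom(\Sigma T,\varepsilon')=0$. This says that $Fh$ vanishes on the image of
$F\Sigma^{-1}\partial$, which is the kernel of $Ff$. So $Fh$ is induced by a map
from the image of $Ff$ to $M$. As $\Ext^1_A(M,M)=0$, this map extends to $FT_0$.
Hence $h$ factors through $f$, and $\varepsilon'=0$.
\end{proof}

\subsection{The form $\langle\,,\rangle$}
If $T$ is cluster-tilting, the form $\langle\,,\rangle$ depends only on
dimension vectors, by Palu~\cite{Palu}. The following is a substitute for
maximal rigid objects. Dimension vectors are written as columns.

\begin{proposition}\label{p:form}
There is a rational $n\times n$ matrix $L$ such that
\[
\langle N,M\rangle=(\dv N)^{t}\,L\,(\dv M)
\]
for all balanced modules $N$ and all modules $M$.
\end{proposition}

\begin{proof}
Write $N=FY$ with $Y\in\pr(T)\cap\pr(\Sigma T)$, and choose triangles
\[
T_1\to T_0\to Y\to\Sigma T_1,\qquad T^0\to T^1\to\Sigma^{-1}Y\to\Sigma T^0 .
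\]
Put $P_j=FT_j$ and $P^j=FT^j$. Let $\gamma\colon P^1\to P_1$ be induced by the
composite $T^1\to\Sigma^{-1}Y\to T_1$. The map $P^1\to F\Sigma^{-1}Y$ is
surjective and the map $F\Sigma Y\to F\Sigma^2T_1$ is injective. So we obtain
exact sequences
\[
P^1\xrightarrow{\ \gamma\ }P_1\to P_0\to N\to0,\qquad
0\to N\to\nu P^0\to\nu P^1\xrightarrow{\ \nu\gamma\ }\nu P_1 .
\]
As $\Hom(M,\nu P)\cong D\Hom(P,M)$ for projective $P$, they give
\begin{align*}
\varphi(N,M)&=\hom(P_0,M)-\hom(P_1,M)+\rk\Hom(\gamma,M),\\
\varphi(M,N)&=\hom(P^0,M)-\hom(P^1,M)+\rk\Hom(\gamma,M).
\end{align*}
Hence $\langle N,M\rangle$ is a linear function of $\dv M$.

Let $\Lambda_i=A/A(1-e_i)A$ and $d_i=\dim\Lambda_i$. This module is projective
in the Serre subcategory generated by $S_i$. So it has no self-extensions, and
it is balanced by Proposition~\ref{p:rigid-modules}. Put
$L_{ij}=\langle\Lambda_i,\Lambda_j\rangle/(d_id_j)$. Using the linearity just
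proved, first for $N$ and then for $\Lambda_j$, we find
\[
\langle N,M\rangle
=-\sum_j\frac{\dim Me_j}{d_j}\langle\Lambda_j,N\rangle
=\sum_{i,j}(\dim Ne_i)\,L_{ij}\,(\dim Me_j).\qedhere
\]
\end{proof}

\begin{corollary}\label{c:E}
If $M$ is balanced, then $E(M)=E^-(M)$. In particular, a balanced module is
$\tau$-regular if and only if it is $\tau^-$-regular.
\end{corollary}

\begin{proof}
The right-hand side of~\eqref{eq:E} equals $\langle M,M\rangle=0$.
\end{proof}

\begin{corollary}\label{c:AR}
If $\Ext^1_A(M,M\oplus A)=0=\Ext^3_A(M,M)$, then $M$ is projective. Thus $A$
satisfies the Auslander--Reiten conjecture.
\end{corollary}

\begin{proof}
Let $0\to\Omega N\to P\to N\to0$ be exact with $P$ projective. The alternating
sum of $\varphi(M,?)$ over this sequence is $-\ext^1(M,N)$, since
$\Ext^1_A(M,P)=0$. That of $\varphi(?,M)$ is $-\ext^2(N,M)$. The two sums agree
because $M$ is balanced. For $N=\Omega M$ we get
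$\ext^1(M,\Omega M)=\ext^3(M,M)=0$.
\end{proof}

\section{Symmetry of fully $\tau$-regular modules}\label{s:symmetry}

This section contains the proof of the following result.

\begin{theorem}\label{t:main}
Let $A$ be the endomorphism algebra of a maximal rigid object in a Hom-finite
Krull--Schmidt 2-Calabi--Yau triangulated category. Then an $A$-module is fully
$\tau$-regular if and only if it is fully $\tau^-$-regular. Such a module is
balanced.
\end{theorem}

\subsection{Torsion submodules of $DA$}
Let $U$ be a submodule of $DA$ with $\Hom_A(U,DA/U)=0$. It is stable under
$\End_A(DA)$, hence a sub-bimodule. So $U=DB$ for a factor algebra $B=A/I$, and
$DA/U=DI$.

\begin{lemma}\label{l:torsion}
\begin{itemize}
\item[a)] The $A$-module $U$ is balanced.
\item[b)] The $B$-module $U$ has projective dimension at most $2$.
\item[c)] If $H$ is a $B$-module with $\Ext^p_B(U,H)=0$ for $p=0,1,2$, then
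$H=0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The space $\Ext^1_A(U,U)$ is a quotient of $\Hom_A(U,DA/U)=0$, so
Proposition~\ref{p:rigid-modules} applies.

b) Put $U_j=D(Be_j)$, $Q_j=D(Ie_j)$ and $u_j=\dv U_j$. Let $M$ be a $B$-module
with dimension vector $m$. Every map from $M$ to $D(Ae_j)$ lands in $U_j$, so
\[
\varphi_A(M,U_j)=m_j-\hom(M,Q_j).
\]
Next, $U\otimes_AI\cong D\Hom_A(U,DI)=0$. For an exact sequence
$0\to M\to M_1\to U_j\to0$ of $A$-modules, $M_1I$ is a quotient of
$U_j\otimes_AI$, hence zero. Thus $\Ext^1_A(U_j,M)=\Ext^1_B(U_j,M)$. By a) and
Proposition~\ref{p:form}, we obtain
\begin{equation}\label{eq:phiB}
\varphi_B(U_j,M)=m_j+u_j^tLm-\hom(M,Q_j).
\end{equation}

Take an exact sequence $0\to M\to J\to M'\to0$ with $J\in\add U$. Then $J$ is an
injective $B$-module, and $\Hom(J,Q_j)=0=\Hom(M',Q_j)$. The alternating sum
of~\eqref{eq:phiB} over this sequence gives
\[
\ext^2_B(U_j,M)=\ext^1_B(U_j,M')=\hom(M,Q_j).
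\]
The same formula for $M'$ shows that $\ext^3_B(U_j,M)=\ext^2_B(U_j,M')=0$.

c) Let $C$ be the $n\times n$ matrix with rows $u_j^t$. By the proof of b),
\[
\sum_{p=0}^2(-1)^p\ext^p_B(U_j,M)=\bigl((1+CL)\,\dv M\bigr)_j
\]
for every $B$-module $M$. For $M=U_l$ the left-hand side is
$\hom(U_j,U_l)=C_{jl}$. Therefore $(1+CL)C^t=C$, and so
\[
(1+CL)(1-C^tL)=1 .
\]
Hence $1+CL$ is invertible. The hypothesis gives $(1+CL)\,\dv H=0$, so $H=0$.
\end{proof}

\subsection{Harder--Narasimhan factor algebras}
Let $\theta\colon K_0(\md A)\to\mathbb Z$ be linear, and give a non-zero module
$V$ the slope $\theta(V)/\dim V$. We use the following standard facts, see for
instance~\cite{Rudakov}. The semistable modules of a given slope, together
with~$0$, are closed under kernels, cokernels and extensions. There are no
non-zero maps from a semistable module to one of smaller slope. The module $DA$
has a unique filtration
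\[
0=U^0\subset U^1\subset\dots\subset U^r=DA
\]
whose factors are semistable of slopes $\mu_1>\dots>\mu_r$. Finally, the maximum
of $\theta$ on the submodules of $DA$ is attained at some $U^s$.

In particular $\Hom_A(U^s,DA/U^s)=0$, so $U^s=DB_s$ for a factor algebra $B_s$
of $A$. By Lemma~\ref{l:torsion}, the injective $B_s$-modules are balanced. We
need the same statement for the projective ones.

\begin{proposition}\label{p:HN}
For every $s$, the right $A$-module $B_s$ is balanced.
\end{proposition}

\begin{proof}
We use descending induction, starting from $B_r=A$. Assume that $B_s$ is
balanced, where $s\geq1$. Put $B=B_{s-1}$ and $U=U^{s-1}$, and let $K$ be the
kernel of $B_s\to B$. Then $K$ is a bimodule, and $DK=U^s/U^{s-1}$ is semistable
of slope $\mu_s$.

Let $N=N_Z$ with $Z\in T^\perp$, and let $J^\bullet$ be an injective resolution
of $N$. Consider the right $B$-modules $H^q=\Ext^q_A(B,N)$. Since $B_s$ is
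balanced, the long exact sequence gives isomorphisms of right $A$-modules
\[
H^q\cong H^{q-1}\Hom_A(K,J^\bullet)\qquad(q\geq2),
\]
where $A$ acts on the right-hand side through its left action on $K$. As
$\Hom_A(K,DA)\cong DK$, the terms of the complex $\Hom_A(K,J^\bullet)$ lie in
$\add DK$. Its cohomology modules are therefore zero or semistable of slope
$\mu_s$. It follows that
\begin{equation}\label{eq:homzero}
\Hom_B(U,H^q)=0\qquad(q\geq2).
\end{equation}

Now consider the change of rings spectral sequence
\[
E_2^{p,q}=\Ext^p_B(U,H^q)\Longrightarrow\Ext^{p+q}_A(U,N).
\]
By Lemma~\ref{l:torsion}, the abutment vanishes in positive degrees, and only
the columns $p=0,1,2$ can be non-zero. No differential starts or ends at
$E_2^{1,2}$, so $E_2^{1,2}=0$. The only differential which can involve
$E_2^{2,2}$ comes from $E_2^{0,3}$, which is zero by~\eqref{eq:homzero}. So
$E_2^{2,2}=0$. Also $E_2^{0,2}=0$ by~\eqref{eq:homzero}.

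Lemma~\ref{l:torsion}~c) now gives $H^2=0$. Thus $\Ext^2_A(B,N_Z)=0$ for all
$Z\in T^\perp$, and $B$ is balanced.
\end{proof}

\subsection{Presentations of fully $\tau$-regular modules}
Let $f\colon P_1\to P_0$ be a minimal projective presentation of $M$, and put
\[
\theta(V)=\hom(P_0,V)-\hom(P_1,V).
\]
The next lemma holds over any finite-dimensional algebra. It is a form of the
known relation between generic ranks and stability, compare~\cite{Fei}. Our
proof uses the second Wong sequence, as in~\cite{IKQS}.

\begin{lemma}\label{l:wong}
If $M$ is fully $\tau$-regular, then for some $s$ there is an exact sequence
\[
0\longrightarrow P_1\otimes_AB_s\longrightarrow P_0\otimes_AB_s
\longrightarrow M\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
For $h\colon P_1\to P_0$, write $h^*=\Hom_A(h,DA)$. This map has the same rank
as $h$. Let $d=\dim\ker f^*=\dim M$. Given $h_1,\dots,h_l\in\Hom_A(P_1,P_0)$, let
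$K_l$ be the space of tuples $(v_0,\dots,v_l)$ in $\Hom_A(P_0,DA)$ such that
\[
f^*v_0=0,\qquad f^*v_j=h_j^*v_{j-1}\quad(1\leq j\leq l).
\]
This is the kernel of $g^*$ for a map $g\colon P_1^{l+1}\to P_0^{l+1}$. By
Theorem~\ref{t:rank}, the map $f^{\oplus(l+1)}$ has maximal rank, so
$\dim K_l\geq(l+1)d$. On the other hand, for any $h_{l+1}$ the projection
$K_{l+1}\to K_l$ has a kernel of dimension $d$. By induction,
$\dim K_l=(l+1)d$ and all these projections are surjective.

Let $\mathcal V$ be the set of last entries $v_l$ of such tuples, for all $l$
and all $h_1,\dots,h_l$. It contains $\ker f^*$. By the surjectivity just
proved, for $v\in\mathcal V$ and any $h$ there is $v'\in\mathcal V$ with
$h^*v=f^*v'$.

Let $V\subset DA$ be the sum of the images of the maps in $\mathcal V$. Since
$P_1$ is projective, $\Hom_A(P_1,V)$ is spanned by the maps $h^*v$ with
$v\in\mathcal V$. Hence $\Hom_A(f,V)$ is surjective, and its kernel is
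$\ker f^*$. So $\theta(V)=d$.

For every submodule $V'$ of $DA$ we have
\[
\theta(V')\leq\hom(M,V')\leq\hom(M,DA)=d .
\]
The maximum of $\theta$ is therefore $d$, and both inequalities are equalities
for some $V'=U^s=DB_s$. The first equality says that $\Hom_A(f,DB_s)$ is
surjective, that is, $f\otimes_AB_s$ is injective. The second says that
$\dim M\otimes_AB_s=\dim M$, so that $M\otimes_AB_s=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $M$ be fully $\tau$-regular. By Lemma~\ref{l:wong} and
Proposition~\ref{p:HN}, it is the cokernel of an injective map between balanced
modules. Hence $M$ and all its direct powers are balanced, and these are
$\tau^-$-regular by Corollary~\ref{c:E}.

For the converse, note that $T$ is a maximal rigid object of the 2-Calabi--Yau
category $\cc^{\mathrm{op}}$, with endomorphism algebra $A^{\mathrm{op}}$. Apply
what we have just proved to the $A^{\mathrm{op}}$-module $DM$.
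\end{proof}

\section{Additivity of maximal ranks}\label{s:additive}

We say that $A$ has \emph{additive ranks} if
$r(P_1^m,P_0^m)=m\,r(P_1,P_0)$ for all projective modules $P_1,P_0$ and all
$m\geq1$. In this case every $\tau$-regular module is fully $\tau$-regular, by
Theorem~\ref{t:rank}. We verify this property under two hypotheses.

The algebra $A$ is \emph{$E$-tame} if for all $P_1,P_0$ there are
$f,f'\colon P_1\to P_0$ such that $\Hom_A(f,\cok f')$ is surjective. The cokernel
of this map is $\Hom(f,\Sigma f')$ in the homotopy category, so the condition is
left-right symmetric. Tame algebras are $E$-tame~\cite{GLS,PY}, and so are
$\tau$-tilting finite algebras, whose $g$-vector fan is complete~\cite{DIJ}.

Let $R=\bar R\oplus Y$ be a basic maximal rigid object with $Y$ indecomposable.
Its mutation $R'=\bar R\oplus Y^*$ comes with exchange triangles
\[
Y^*\xrightarrow{\alpha}W\xrightarrow{\beta}Y\to\Sigma Y^*,\qquad
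Y\xrightarrow{\alpha'}W'\xrightarrow{\beta'}Y^*\xrightarrow{\delta}\Sigma Y,
\]
in which $\alpha,\alpha'$ are left and $\beta,\beta'$ are right
$\add\bar R$-approximations~\cite{BIRS,ZZ}. The mutation is \emph{green} if
$\delta\in[\Sigma T]$. A \emph{maximal green sequence} is a finite sequence of
green mutations leading from $T$ to $\Sigma T$.

\begin{theorem}\label{t:S2}
Let $A$ be the endomorphism algebra of a maximal rigid object $T$. Suppose that
$A$ is $E$-tame, or that there is a maximal green sequence. Then $A$ and
$A^{\mathrm{op}}$ have additive ranks, and an $A$-module is $\tau$-regular if and
only if it is $\tau^-$-regular. Thus $A$ satisfies {\rm(S2)} and {\rm(S3)}.
\end{theorem}

For the second hypothesis we need two lemmas. They adapt to maximal rigid
objects the mutation of generic objects in~\cite{Plamondon}. For Jacobian
algebras, additivity results of this kind are due to Fei~\cite{Fei}.

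Write a class $\xi$ in the split Grothendieck group of $\add R$ as $R_+-R_-$,
where $R_+$ and $R_-$ have no common direct summand, and put
$H(R,\xi)=\Hom(R_-,R_+)$. We say that a property of objects, invariant under
isomorphism, holds \emph{generally for $(R,\xi)$} if it holds for $\cone(f)$ for
all $f$ in a dense open subset of $H(R,\xi)$.

Common summands do not matter here. A general morphism
$R_-\oplus V\to R_+\oplus V$ has an invertible component $V\to V$. Its cone is
then the cone of its Schur complement, and taking the Schur complement is a
surjective morphism from this open set to $H(R,\xi)$.

If $Y$ has coefficient $m$ in $\xi$, define a class for $R'$ by
\[
\xi'=\begin{cases}
\xi-mY+m(W-Y^*)&\text{if }m\geq0,\\
\xi-mY+m(W'-Y^*)&\text{if }m\leq0 .
\end{cases}
\]
The map $\xi\mapsto\xi'$ commutes with multiplication by positive integers.

\begin{lemma}\label{l:generic}
A property which holds generally for $(R',\xi')$ holds generally for $(R,\xi)$.
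\end{lemma}

\begin{proof}
Assume $m\geq0$; the other case is dual. Write $R_+=V\oplus Y^m$ and put
$G=V\oplus W^m$. There is a triangle
\[
(Y^*)^m\xrightarrow{\ \iota\ }G\xrightarrow{\ \pi\ }R_+\longrightarrow
\Sigma(Y^*)^m
\]
with $\iota=(0,\alpha^{\oplus m})$ and $\pi=1\oplus\beta^{\oplus m}$. For
$h\colon R_-\to G$, the octahedral axiom gives
$\cone(h,\iota)\cong\cone(\pi h)$.

By the remark on common summands, the property holds for the cones of the
morphisms in a dense open subset $O$ of $\Hom(R_-\oplus(Y^*)^m,G)$. We may
assume that $O$ is stable under $\Aut(G)$. Every morphism $(Y^*)^m\to G$ has the
form $a\iota$ with $a\in\End(G)$. So the morphisms $(h,a\iota)$ with
$a\in\Aut(G)$ form a dense set, and $O$ contains a morphism of the form
$(h,\iota)$.

The set of $h$ with $(h,\iota)\in O$ is therefore dense and open. As
$R_-\in\add\bar R$, the linear map $h\mapsto\pi h$ is onto $H(R,\xi)$. It takes
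this set to a dense open subset.
\end{proof}

Fix an object $X$. For a rigid object $V$, put
$\epsilon(V)=\dim\,[\Sigma T](V,\Sigma X)$.

\begin{lemma}\label{l:recursion}
Suppose that the mutation from $R$ to $R'$ is green, and that $X$ is the cone of
an element of $H(R,\xi)$. Then
\[
\epsilon(Y^*)=\epsilon(W')-\epsilon(Y)+\max(m,0)\cdot
\dim\bigl(\End(Y)/[\bar R]\bigr).
\]
\end{lemma}

\begin{proof}
We claim that the following sequence is exact:
\begin{multline*}
\Hom(W',X)\to\Hom(Y,X)\to[\Sigma T](Y^*,\Sigma X)\\
\to[\Sigma T](W',\Sigma X)\to[\Sigma T](Y,\Sigma X)\to0 .
\end{multline*}
The second map is well defined because $\delta\in[\Sigma T]$, and exactness at
its source and target comes from the long exact sequence of the triangle.

Since $F\delta=0$, the map $F\beta'$ is surjective. So if
$y\colon Y^*\to\Sigma X$ satisfies $y\beta'\in[\Sigma T]$, then $Fy=0$, and
$y\in[\Sigma T]$ by Lemma~\ref{l:pr}. This gives exactness at the fourth term.
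Likewise $F\Sigma\alpha'$ is injective. By the Calabi--Yau property, every
morphism from $Y$ to $\add\Sigma T$ then extends to $W'$, so the last map is
surjective. This proves the claim.

The cokernel of the first map is $\Hom(Y,X)/[\bar R]$. Since
$\Hom(R,R_-)\to\Hom(R,R_+)\to\Hom(R,X)\to0$ is exact, this is also the cokernel
of
\[
\Hom(Y,R_-)/[\bar R]\longrightarrow\Hom(Y,R_+)/[\bar R].
\]
The source vanishes if $m\geq0$, and the target vanishes if $m\leq0$. The
formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:S2}]
Both hypotheses pass to the opposite category. For a maximal green sequence, one
applies $\Sigma^{-1}$ and reverses the order. By Theorem~\ref{t:main}, it
therefore suffices to show that $A$ has additive ranks.

Suppose first that $A$ is $E$-tame. We use the argument of
Derksen--Fei~\cite{DF}. For general $f_1,\dots,f_m\colon P_1\to P_0$, the spaces
$\Hom(f_a,\Sigma f_b)$ with $a\neq b$ vanish in the homotopy category. So the
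action map
\[
\Aut(P_0^m)\times\Aut(P_1^m)\times\Hom(P_1,P_0)^m\longrightarrow
\Hom(P_1^m,P_0^m)
\]
has a surjective differential at $(1,1,f_1,\dots,f_m)$, and is dominant. Hence a
general map $P_1^m\to P_0^m$ is isomorphic to a direct sum of $m$ maps
$P_1\to P_0$. This gives additivity.

Suppose now that $T=R^0,R^1,\dots,R^l=\Sigma T$ is a maximal green sequence. Let
$\xi$ be a class for $T$, and let $\xi^0=\xi,\xi^1,\dots,\xi^l$ be its successive
mutations. By Lemma~\ref{l:generic}, for general $f\in H(T,\xi)$ the object
$X=\cone(f)$ is the cone of an element of $H(R^j,\xi^j)$ for every $j$.

The function $\epsilon$ vanishes on $\add T$. By Lemma~\ref{l:recursion} and
induction, its value on each direct summand of each $R^j$ depends only on $\xi$,
and is multiplied by $m$ when $\xi$ is replaced by $m\xi$. In particular this
holds for
\[
\epsilon(\Sigma T)=\hom(T,X)=\dim\cok Ff .
\]
Thus $r(P_1^m,P_0^m)=m\,r(P_1,P_0)$ whenever $P_1$ and $P_0$ have no common
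direct summand. The general case follows, because taking Schur complements
gives $r(P_1\oplus P,P_0\oplus P)=r(P_1,P_0)+\dim P$.
\end{proof}

\end{document}
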